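\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\F}{\mathbb{F}}
\newcommand{\CalP}{\mathcal{P}}
\newcommand{\CalC}{\mathcal{C}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\tK}{\widetilde{K}}
\newcommand{\sigL}{\langle\sigma\rangle\backslash L}
\newcommand{\lng}{\langle}
\newcommand{\rng}{\rangle}
\newcommand{\Tsp}{\Theta^{\mathrm{sp}}}
\newcommand{\Tsum}{\Theta^{\mathrm{sum}}}
\newcommand{\Tdif}{\Theta^{\mathrm{dif}}}
\newcommand{\bfG}{\mathbf{G}}
\newcommand{\bfL}{\mathbf{L}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{example}{Example}

\begin{document}
\title[Induced characters of groups between $PSL_n$ and $PGL_n$]
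{Induced characters of the groups between $PSL_n$ and $PGL_n$
over a finite field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We decompose into irreducibles the permutation characters of any group
between $PSL_n(\Fq)$ and $PGL_n(\Fq)$ on the cosets of its symplectic and
orthogonal subgroups, for every prime power $q$. This extends Henderson's
formulas for $PGL_n(\Fq)$ with $q$ odd.
\end{abstract}
\maketitle

\section{Introduction}
Let $q$ be a power of an \textbf{arbitrary} prime, and let $n\geq 2$. Let $J$
be a nondegenerate alternating or quadratic form on $\Fq^n$, with isometry
group $K$ and similitude group $\tK$. Our aim is to find the multiplicity of
every irreducible character in $\Ind_H^G(1)$, whenever
\begin{equation}\label{GH}
SL_n(\Fq)\leq G\leq GL_n(\Fq),\qquad K\cap SL_n(\Fq)\leq H\leq\tK\cap G.
\end{equation}
We will also allow any linear character of $H$ which is trivial on
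$K\cap SL_n(\Fq)$. If $G$ contains the scalars and $H=\tK\cap G$, we are
studying the action of a group between $PSL_n(\Fq)$ and $PGL_n(\Fq)$ on the
cosets of its intersection with $PGSp_n(\Fq)$ or $PGO_n^\epsilon(\Fq)$.
Another case is the symmetric space $SL_n(\Fq)/SO_n(\Fq)$.

Here is what was known. The character $\Ind_{Sp_n(\Fq)}^{GL_n(\Fq)}(1)$ was
decomposed for all $q$ by Bannai, Kawanaka and Song \cite{bks}; see also
\cite{inglissaxl}. For \textbf{odd} $q$, Henderson used a formula of Lusztig
\cite{lusztig} to treat the orthogonal subgroups of $GL_n(\Fq)$ in \cite{hen1},
and the subgroups $PGSp_n(\Fq)$ and $PGO_n^\pm(\Fq)$ of $PGL_n(\Fq)$ in
\cite{hen2}. Our results contain the two main theorems of \cite{hen2}, and
the proofs do not use them. For special linear groups, the closest result we
know is that of Shoji and Sorlin \cite{shojisorlin} on a different space,
$SL_n(\F_{q^2})/SL_n(\Fq)$, in sufficiently large characteristic. For even $q$,
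Fulman, Saxl and Tiep \cite{fst} found the cycle indices of the orthogonal
groups, from which the values of the permutation characters can be read off.
To our knowledge, the orthogonal multiplicities have not been determined
before for even $q$, nor for those characters of $G$ which do not extend to
$GL_n(\Fq)$.

The method of \cite{hen2} does not reach these cases. Lusztig's formula
requires odd characteristic. It also concerns only Deligne--Lusztig characters,
which cannot separate the constituents of the restriction to $G$ of an
irreducible character of $GL_n(\Fq)$. We work instead with class functions
twisted by a character $\omega$ of the determinant. They form a Hopf algebra,
which we analyse by Zelevinsky's method \cite{zel}. The twisted permutation
characters satisfy a simple equation in this algebra, and this determines
them from their values at indecomposable matrices. The outcome is that the
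twisted problem for $GL_n$ is governed by the untwisted one for $GL_{n/d}$,
where $d$ is the order of $\omega$.

Several of the tools are borrowed. The restriction of characters to $SL_n(\Fq)$
goes back to Lehrer \cite{lehrer}. Twisted characters are the finite analogues
of those used in automorphic induction \cite{hh}, and they occur in the
work of Bonnaf\'e \cite{bonnafe} and Shoji \cite{shoji} on the character table
of $SL_n(\Fq)$. We do not use those character tables, which require hypotheses
on $q$ or the characteristic. Labelling constituents by Whittaker-type models
is also an established idea: see \cite{shoji}, and \cite{am} for a $p$-adic
distinction problem. Unitary groups, and the index-$2$ subgroups cut out by the
spinor norm or the Dickson invariant, are not treated here.

The full statement (Theorem \ref{mainthm}) needs some notation, so we first
give two special cases. Let $q$ and $n$ be \textbf{even}, and let $\chi^\rho$
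be the unipotent character attached to a partition $\rho$ of $n$, with
$\chi^{(n)}$ trivial. Write $m_i(\rho)$ for the multiplicity of the part $i$, and
$\ell(\rho)_1$ for the number of odd parts. Then
\[
\lng\chi^\rho,\Ind_{PGO_n^\epsilon(\Fq)}^{PGL_n(\Fq)}(1)\rng
=\frac{b(\rho)}{2}\prod_i(m_{2i}(\rho)+1)+
\begin{cases}\frac12\epsilon,&\text{if $\rho'$ is even,}\\
0,&\text{otherwise,}\end{cases}
\]
where $b(\rho)$ is the number of sequences of integers $(j_i)_{i\text{ odd}}$
with $0\leq j_i\leq m_i(\rho)$ and $\sum j_i=\frac12\ell(\rho)_1$. This is not the
formula which holds in odd characteristic.

\begin{example}
For $PGL_4(\Fq)$ the unipotent multiplicities are as follows; the rows for
odd $q$ are from \cite{hen2}.
\[\begin{array}{l|ccccc|}
&(4)&(31)&(2^2)&(21^2)&(1^4)\\ \hline
PGO_4^+,\ q\text{ even}&1&1&2&1&1\\
PGO_4^-,\ q\text{ even}&1&1&1&1&0\\ \hline
PGO_4^+,\ q\text{ odd}&1&1&2&1&2\\
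PGO_4^-,\ q\text{ odd}&1&1&1&1&1\\ \hline
\end{array}\]
\end{example}

Now let $q$ and $n$ be \textbf{odd}. Let $D$ be a group of characters of
$\Fq^\times$ whose order $r$ divides $n$, and let $\lambda$ be a partition of
$n/r$. The character of $GL_n(\Fq)$ obtained by Harish-Chandra induction from
$\bigotimes_{\omega\in D}\chi^\lambda\cdot(\omega\circ\det)$ splits on $SL_n(\Fq)$
into $r$ constituents $\chi_c$, for $c\in\Fq^\times/(\Fq^\times)^r$. If $J$ is the
standard form, then
\begin{equation}\label{necklace}
\lng\chi_c,\Ind_{SO_n(\Fq)}^{SL_n(\Fq)}(1)\rng=
\frac{1}{2r}\sum_{\omega\in D}\omega(c)^{-1}
\Bigl(\prod_i(m_i(\lambda)+1)\Bigr)^{r/\mathrm{ord}(\omega)}.
\end{equation}
For $c=1$ this is half the number of necklaces with $r$ beads in
$\prod_i(m_i(\lambda)+1)$ colours. For $c$ a generator it is half the number
of aperiodic ones.

\section{Notation and Statement of Results}
Our notation for partitions and symmetric functions is that of \cite{mac}.
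A partition is \emph{even} if all its parts are. We write $[P]$ for $1$ or $0$
according as the statement $P$ is true or false, and $G_n$ for $GL_n(\Fq)$.

As in \cite{hen2}, let $L$ be the direct limit of the character groups of
the $\F_{q^e}^\times$ under the transposed norm maps, and $\sigma$ the $q$-th power
map. For $\xi\in L^{\sigma^e}$ and $a\in\F_{q^e}^\times$, the value of $\xi$ at $a$ is
$\lng a,\xi\rng_e$. If $e=1$ we also write $\xi(a)$. Let $\sigL$ be a set of
orbit representatives and $m_\xi$ the size of the orbit of $\xi$. Put
\[\delta_\xi=\lng-1,\xi\rng_{m_\xi},\qquad
\mu_\xi=\lng\mu,\xi\rng_{m_\xi}\quad(\mu\in\Fq^\times).\]
(The sign $\delta_\xi$ is called $d_\xi$ in \cite{hen2}.) For odd $q$, let
$\eta\in L^\sigma$ be the quadratic character.

Let $\CalP_n$ be the set of $\sigma$-invariant families of partitions
$\rho=(\rho_\xi)_{\xi\in L}$ of total size $n$, and write $\rho'=(\rho_\xi')$.
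Green's irreducible characters \cite{green} of $G_n$ are the $\chi^\rho$ for
$\rho\in\CalP_n$, parametrized as in \cite{hen2}. The central character of
$\chi^\rho$ is $\Pi(\rho)=\prod_{\xi\in L}\xi^{|\rho_\xi|}$. For $\beta\in L^\sigma$ we have
$\chi^\rho\cdot(\beta\circ\det)=\chi^{\beta\rho}$, where $(\beta\rho)_{\beta\xi}=\rho_\xi$.

Suppose that $\omega\in L^\sigma$ has order $d$. The map
$n_\omega:\xi\mapsto\prod_{j=0}^{d-1}\omega^j\xi$ is a $\sigma$-equivariant
surjection $L\to L$ whose fibres are the cosets of $\lng\omega\rng$. So the
$\rho\in\CalP_n$ fixed by $\omega$ are in bijection with $\CalP_{n/d}$, via
\[\rho\mapsto\rho^\omega,\qquad(\rho^\omega)_{n_\omega(\xi)}=\rho_\xi.\]
Note that $\Pi(\rho^\omega)=\Pi(\rho)$.

We next label the irreducible characters of a group $G$ as in \eqref{GH}. Fix
a nontrivial additive character $\psi$ of $\Fq$, and let $U\subset G_n$ be the
upper unitriangular group. For a composition $\lambda$ of $n$, let
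$\psi_\lambda(u)=\psi(\sum u_{i,i+1})$, the sum omitting
$i=\lambda_1,\lambda_1+\lambda_2,\dots$. Define $\lambda(\rho)$ by
$\lambda(\rho)_i=\sum_{\xi\in L}(\rho'_\xi)_i$. The module affording $\chi^\rho$
contains a vector $v_\rho$, unique up to scalar, on which $U$ acts by
$\psi_{\lambda(\rho)}$ \cite[\S12]{zel}. For $c\in\Fq^\times$, choose $x\in G_n$ with
determinant $c$, and let $\chi_c^\rho$ be the character of the $G$-module generated
by $xv_\rho$. Put
\[G^\perp=\{\beta\in L^\sigma\mid\beta(\det G)=1\},\qquad
D=\{\omega\in G^\perp\mid\omega\rho=\rho\}.\]
We will see below that $\chi_c^\rho$ is irreducible and depends only on
$(\omega(c))_{\omega\in D}$, and that $\chi^\rho|_G$ is the sum of the $|D|$ distinct
$\chi_c^\rho$.

For odd $q$ we regard a quadratic form as a symmetric bilinear form. For
even $q$, nondegeneracy means that the polar form is nondegenerate, so $n$ is
even. The symbols $\det J$ and $\Pf J$ refer to the Gram matrix of the
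bilinear (or polar) form. The Pfaffian is normalized to be $1$ on direct sums
of copies of $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. If $J$
is quadratic and $n$ is even, its \emph{type} $\epsilon$ is $+1$ if the Witt index
is $n/2$, and $-1$ otherwise. Let $\mu(h)$ be the multiplier of $h\in\tK$, and
$K_\mu$ the set of similitudes with multiplier $\mu$.

The formulas involve two functions of $\rho$ and $\mu\in\Fq^\times$. The first is
\[S(\rho,\mu)=\prod_{\xi\in\sigL}[\rho_\xi\text{ even}]\ \mu_\xi^{|\rho_\xi|/2}.\]
For \textbf{odd} $q$, the second is $M(\rho,\mu)=\prod_{\xi\in\sigL}M_\xi(\rho_\xi)$, where
\[M_\xi(\lambda)=\begin{cases}
[\lambda'\text{ even}]\ \mu_\xi^{|\lambda|/2},&\delta_\xi=-1,\\[2pt]
y_\xi^{|\lambda|}\prod_i(m_i(\lambda)+1),&\delta_\xi=1,\ \sqrt\mu\in\F_{q^{m_\xi}},\\[2pt]
(-1)^{\ell(\lambda)_1/2}\mu_\xi^{|\lambda|/2}
\prod_i[2\mid m_{2i-1}(\lambda)]\,(m_{2i}(\lambda)+1),&\text{otherwise.}
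\end{cases}\]
Here $y_\xi=\lng\sqrt\mu,\xi\rng_{m_\xi}$ if $\sqrt\mu\in\Fq$, and
$y_\xi=(-1)^{m_\xi/2}\lng\sqrt\mu,\xi\rng_{m_\xi}$ if not. For \textbf{even} $q$ it is
\[M(\rho,\mu)=\Pi(\rho)(\sqrt\mu)\ b(\rho)\prod_{\xi\in\sigL}\prod_i(m_{2i}(\rho_\xi)+1),\]
where $b(\rho)$ is the number of families of integers $(j_{\xi,i})$, indexed by
$\xi\in\sigL$ and odd $i$, such that
\[0\leq j_{\xi,i}\leq m_i(\rho_\xi),\qquad
\sum_{\xi,i}m_\xi\bigl(2j_{\xi,i}-m_i(\rho_\xi)\bigr)=0.\]

Now let $\omega$ have order $d$ and fix $\rho$. If $J$ is alternating, define
\begin{equation}\label{Tsp}
T_\omega(\rho,\mu)=\omega(\Pf J)^{-1}S(\rho^\omega,\mu).
\end{equation}
If $J$ is quadratic and $d$ is odd, define
\begin{equation}\label{Todd}
T_\omega(\rho,\mu)=\tfrac12\,\omega(\det J)^{\frac{d-1}{2}}
\bigl(M(\rho^\omega,\mu)+\epsilon\,S((\rho^\omega)',\mu)\bigr),
\end{equation}
the second term being absent for odd $n$. If $J$ is quadratic and $d$ is even,
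define
\begin{equation}\label{Teven}
T_\omega(\rho,\mu)=\begin{cases}
\omega\bigl(\sqrt{(-1)^{n/2}\det J}\,\bigr)^{-1}S((\rho^\omega)',\mu),
&\text{if $\omega(-1)=1$ and $\epsilon=1$,}\\
0,&\text{otherwise.}\end{cases}
\end{equation}

\begin{theorem}\label{mainthm}
Let $q$ be any prime power, let $G,H$ satisfy \eqref{GH}, and let $\vartheta$ be a
linear character of $H$ trivial on $K\cap SL_n(\Fq)$. For any $\rho\in\CalP_n$
and $c\in\Fq^\times$,
\[\lng\chi_c^\rho,\Ind_H^G(\vartheta)\rng=
\frac{[K:K\cap SL_n(\Fq)]}{(q-1)^2\,|D|}
\sum_{(\alpha,\beta)}\ \sum_{\omega\in D}\ \sum_{\mu\in\Fq^\times}
\omega(c)^{-1}\alpha(\mu)\,T_\omega(\beta\rho,\mu),\]
where $(\alpha,\beta)$ runs over the pairs in $L^\sigma\times L^\sigma$ such that
$\alpha(\mu(h))\beta(\det h)=\vartheta(h)^{-1}$ for all $h\in H$.
\end{theorem}

For the projective groups this can be shortened. Let $\mu_0\in\Fq^\times$ be a
non-square if $q$ is odd, and let $\mu_0=1$ if $q$ is even.

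\begin{corollary}\label{projcor}
Suppose that $n$ is even, $G$ contains the scalars, and $\Pi(\rho)=1$. Then
\[\lng\chi_c^\rho,\Ind_{G\cap\tK}^G(1)\rng=
\frac{1}{2\,|D|\,[G_n:G\tK]}\sum_{\beta\in G^\perp}\sum_{\omega\in D}
\omega(c)^{-1}\bigl(T_\omega(\beta\rho,1)+T_\omega(\beta\rho,\mu_0)\bigr).\]
\end{corollary}
\noindent
For $G=G_n$ and $q$ odd, the right-hand side is
$\frac12(T_1(\rho,1)+T_1(\rho,\mu_0))$. This is the content of
\cite[Theorems 2.1 and 2.2]{hen2}. In the orthogonal case, the three terms
found there are $\frac14M(\rho,1)$,
$\frac{\epsilon}{4}(S(\rho',1)+S(\rho',\mu_0))$ and $\frac14M(\rho,\mu_0)$.

\begin{example}
For $GL_4(\F_2)\cong A_8$, the permutation characters on the cosets of $O_4^+$
and $O_4^-$ decompose, in terms of degrees, as
\[280=1+7+14+2\cdot20+28+56+64+70,\qquad168=1+7+14+20+56+70.\]
For $PSL_3(\Fq)$ with $q\equiv1$ mod $6$, \eqref{necklace} says that the three
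characters of degree $\frac13(q+1)(q^2+q+1)$ have multiplicities $2,1,1$ in
$\Ind_{SO_3(\Fq)}^{SL_3(\Fq)}(1)$.
\end{example}

We will prove Theorem \ref{mainthm} in a form involving twisted characters.
If $\omega\rho=\rho$, the module affording $\chi^\rho$ carries an operator
$A_\omega\neq0$, unique up to scalar, with $A_\omega g=\omega(\det g)gA_\omega$ for all
$g\in G_n$. It preserves the line through $v_\rho$, and we normalize it by
$A_\omega v_\rho=v_\rho$. The \textbf{twisted character} is
$t_\rho^\omega(g)=\operatorname{tr}(A_\omega g)$.

\begin{theorem}\label{spthm}
If $J$ is alternating, then $|K|^{-1}\sum_{h\in K_\mu}t_\rho^\omega(h)$ is given by
\eqref{Tsp}.
\end{theorem}

\begin{theorem}\label{othm}
If $J$ is quadratic, then $|K|^{-1}\sum_{h\in K_\mu}t_\rho^\omega(h)$ is given by
\eqref{Todd} or \eqref{Teven}, according to the parity of $d$.
\end{theorem}

To deduce Theorem \ref{mainthm}, observe that $A_\omega A_{\omega'}=A_{\omega\omega'}$,
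and that the $A_\omega$ for $\omega\in D$ commute with $G$. If $\det x=c$, then
$A_\omega$ acts on $xv_\rho$ by $\omega(c)$, so there are $|D|$ simultaneous
eigenspaces. Since $\chi^\rho|_G$ has norm $|D|$, they are irreducible and
pairwise inequivalent. This proves our claims about $\chi_c^\rho$, and shows that
\begin{equation}\label{mellin}
\chi_c^\rho=|D|^{-1}\sum_{\omega\in D}\omega(c)^{-1}\,t_\rho^\omega|_G.
\end{equation}
The map $h\mapsto(\mu(h),\det h)$ embeds $\tK/(K\cap SL_n(\Fq))$ in
$\Fq^\times\times\Fq^\times$. Hence $\vartheta^{-1}$, extended by zero to $\tK$, is the
average of $\alpha(\mu(h))\beta(\det h)$ over the pairs in the theorem. There are
$(q-1)^2|K\cap SL_n(\Fq)|/|H|$ such pairs. As
$t_\rho^\omega\cdot(\beta\circ\det)=t_{\beta\rho}^\omega$, Theorem \ref{mainthm} follows from
\eqref{mellin} and Frobenius reciprocity.

For Corollary \ref{projcor}, write the indicator function of $G\cap\tK$ in $\tK$ as
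the average of $\beta\circ\det$ over $\beta\in G^\perp$. Each $\beta\rho$ has trivial central
character, so $T_\omega(\beta\rho,\mu)$ depends only on $\mu$ modulo squares, and the
formula follows.

\section{Twisted Class Functions}
From now on we fix $\omega$, of order $d$, and write $t_\rho$ for $t_\rho^\omega$. Let
$\CalC_n$ be the space of functions $\varphi$ on $G_n$ such that
$\varphi(xgx^{-1})=\omega(\det x)\varphi(g)$, with the usual Hermitian inner product.
Let $\CalC=\bigoplus_{n\geq0}\CalC_n$; we also use infinite sums in its completion.
By Schur orthogonality, the $t_\rho$ form an orthonormal basis of $\CalC$.

If $f\in\Fq[x]$ is irreducible, multiplication by a unit $y$ on $\Fq[x]/(f^j)$ has
determinant $N(y\bmod f)^j$, where $N$ denotes the norm to $\Fq$. By considering
centralizers, we deduce that
\begin{equation}\label{support}
\varphi(g)=0\text{ unless all Jordan blocks of $g$ have size divisible by $d$.}
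\end{equation}
In particular, $\CalC_n=0$ unless $d\mid n$.

Let $P\subset G_{a+b}$ be the standard parabolic subgroup with Levi factor
$G_a\times G_b$. For $\varphi\in\CalC_a$ and $\varphi'\in\CalC_b$, inflate
$\varphi\otimes\varphi'$ to $P$ and put
\[(\varphi\varphi')(g)=\sum_{xP:\ x^{-1}gx\in P}\omega(\det x)\,
(\varphi\otimes\varphi')(x^{-1}gx).\]
If $\varphi,\varphi'$ are the twisted traces on modules with operators $A,A'$, then
$\varphi\varphi'$ is the twisted trace on the Harish-Chandra induced module, with
operator $x\otimes v\mapsto\omega(\det x)\,x\otimes(A\otimes A')v$. The adjoint $\Delta$
of this product is given by averaging over the unipotent radical of $P$.

For $\omega=1$ this is the Hopf algebra of \cite[\S9]{zel} and \cite[Chapter IV]{mac}.
It is identified with $\Lambda=\bigotimes_{\theta\in\sigL}\Lambda(\theta)$, where
$\Lambda(\theta)$ is the ring of symmetric functions in variables $x_r=x_r(\theta)$ of
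degree $m_\theta$, and $\chi^\rho=\prod_\theta s_{\rho_\theta}(\theta)$. The compatibility of
product and coproduct is Mackey's formula. For general $\omega$, each term of that
formula acquires a factor $\omega(\det w)$, where the double coset representative $w$
exchanges two blocks. The term vanishes unless $d$ divides the sizes of these
blocks, and then $\omega(\det w)=1$. So $\CalC$ is a self-adjoint graded Hopf algebra
for every $\omega$.

Let $\Gamma_n\in\CalC_n$ be the twisted Gelfand--Graev character,
\[\Gamma_n(g)=\sum_{xU:\ x^{-1}gx\in U}\omega(\det x)\,\psi_{(n)}(x^{-1}gx),\]
and put $\Gamma=\sum_n\Gamma_n$ and $\Gamma_\lambda=\Gamma_{\lambda_1}\Gamma_{\lambda_2}\cdots$.
Then $\lng t_\rho,\Gamma_\lambda\rng$ is the trace of $A_\omega$ on the $\psi_\lambda$-eigenspace
of $U$. Hence $\lng t_\rho,\Gamma_{\lambda(\rho)}\rng=1$. Moreover, $\Gamma$ is the sum of
the $t_\rho$ with $\rho$ \emph{generic}, meaning that each $\rho_\xi$ has at most one
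column. In the Mackey formula for $\lng\varphi\varphi',\Gamma\rng$, only the double coset
in $U\backslash G_{a+b}/P$ which exchanges the two blocks contributes. Its factor
$\omega(\det w)$ is again $1$, so $\Delta\Gamma=\Gamma\otimes\Gamma$.

\begin{proposition}\label{hopfprop}
The map $t_\rho\mapsto\chi^{\rho^\omega}$ is an isometric isomorphism of Hopf algebras
$\CalC\to\Lambda$. It divides degrees by $d$, and takes $\Gamma$ to
$\prod_\theta\sum_ke_k(\theta)$.
\end{proposition}
\begin{proof}
Let $E_k(\theta)$ be the $t_\rho$ for which $\chi^{\rho^\omega}=e_k(\theta)$. Since $\Delta$
preserves cuspidal support, the equation $\Delta\Gamma=\Gamma\otimes\Gamma$ gives
$\Delta E_k(\theta)=\sum_iE_i(\theta)\otimes E_{k-i}(\theta)$. By this formula, adjointness
and the Hopf axiom, the inner product of any two ordered products of $E$'s
equals that of the corresponding products of $e$'s. Therefore
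$e_k(\theta)\mapsto E_k(\theta)$ defines an isometric Hopf homomorphism
$\iota:\Lambda\to\CalC$, which is onto by a dimension count.

Write $\nu\leq\rho$ if $\rho_\xi$ dominates $\nu_\xi$ for all $\xi$. The element
$\prod_{\theta,i}E_{(\rho^\omega_\theta)'_i}(\theta)$ is the twisted trace on a module all of
whose constituents $\chi^\nu$ have $\nu\leq\rho$. The analogous products of $e$'s are
unitriangular with respect to the Schur functions. So the $\iota(\chi^{\nu^\omega})$ with
$\nu\leq\rho$ span the same space as the $t_\nu$ with $\nu\leq\rho$, and likewise with
$<$ in place of $\leq$. By orthonormality, $\iota(\chi^{\rho^\omega})=c_\rho t_\rho$ for some
scalar $c_\rho$.

If $\rho$ is generic, pairing with $\Gamma$ shows that $c_\rho=1$. Thus
$\Gamma=\iota(\prod_\theta\sum_ke_k(\theta))$. For general $\rho$ we have
$\lambda(\rho)=d\,\lambda(\rho^\omega)$, so pairing with $\Gamma_{\lambda(\rho)}$ gives $1$ on the
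left by the untwisted case, and $c_\rho$ on the right.
\end{proof}

We identify $\CalC$ with $\Lambda$ by this isomorphism. In particular, $\CalC$ is
commutative and cocommutative.

For a monic irreducible polynomial $f\neq x$, let $g_{f,k}$ be the matrix of
multiplication by $x$ on $\Fq[x]/(f^{dk})$ in the basis $1,x,x^2,\dots$. Define
\[\ev_f(\varphi)=\sum_{k\geq0}\varphi(g_{f,k})X^k.\]
This is an algebra homomorphism. Indeed, the invariant subspaces for $g_{f,k}$ are
the ideals $(f^i)$, and only those with $d\mid i$ contribute to a product. The
monomial bases of such an ideal and of its quotient differ from the monomial basis
of the whole space by a triangular substitution and an exchange of blocks, on
which $\omega\circ\det$ is $1$.

\begin{lemma}\label{primlemma}
If $\varphi\in\CalC_n$ is primitive and $\ev_f(\varphi)=0$ for all $f$, then $\varphi=0$.
\end{lemma}
\begin{proof}
Otherwise, choose $g$ with $\varphi(g)\neq0$ whose commuting algebra has the least
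possible dimension. By hypothesis $g$ is decomposable, so we may assume that
$g=g_1\oplus g_2$ nontrivially. Since $\varphi$ is primitive,
$\sum_y\varphi\left(\begin{smallmatrix}g_1&y\\0&g_2\end{smallmatrix}\right)=0$.
If the extension of $\Fq[x]$-modules defined by $y$ splits, the term equals
$\varphi(g)$. If it does not, left exactness of $\mathrm{Hom}$ shows that its endomorphism
algebra is strictly smaller than that of the direct sum, because the identity of
the quotient does not lift. So the term is $0$. This is a contradiction.
\end{proof}

\section{Proof of Theorem \ref{spthm}}
Fix $\mu\in\Fq^\times$, and put $z_\theta=\mu_\theta^{-1}$. In preparation for Theorem
\ref{othm}, we treat at once three families of nondegenerate forms, in all
dimensions $n\geq0$, each with a weight function $w$:
\begin{itemize}
\item alternating forms, with $w(J)=\omega(\Pf J)$;
\item for odd $q$, symmetric forms, with $w(J)=\zeta^n\kappa(\det J)$; here
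$\kappa\in L^\sigma$ satisfies $\kappa^2=\omega$, and $\zeta^2=\kappa(-1)$, with $\zeta=1$ if
$\kappa(-1)=1$;
\item for even $q$ and $\mu=1$, quadratic forms, with $w(J)=\epsilon(J)\,\omega(\Pf J)$.
\end{itemize}
In each case $w$ is multiplicative on orthogonal sums, and the change of basis
by $x$ multiplies it by $\omega(\det x)$. It equals $1$ on the hyperbolic form with Gram
matrix $\left(\begin{smallmatrix}0&w_0\\ \pm w_0&0\end{smallmatrix}\right)$, where $w_0$ is
the antidiagonal permutation matrix. Define $\Theta$ in the completion of $\CalC$ by
\[\Theta(g)=\sum_{J:\ g\in K_\mu(J)}w(J)^{-1}.\]
Summing over representatives $J$ of the equivalence classes of forms, we have
\begin{equation}\label{period}
\lng\varphi,\Theta\rng=\sum_Jw(J)\,|K(J)|^{-1}\sum_{h\in K_\mu(J)}\varphi(h).
\end{equation}
For the alternating family we write $\Theta=\Tsp$. Finally, put
\[\Omega=\sum_\rho\Pi(\rho)(\mu)^{-1}\,t_\rho\otimes t_\rho
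=\prod_\theta\prod_{r,s}(1-z_\theta\,x_r\otimes x_s)^{-1}.\]

\begin{lemma}\label{cauchylemma}
Write $h^*=w_0(h^t)^{-1}w_0$. For $\varphi,\varphi'\in\CalC_r$ and $g_1,g_2\in G_r$,
\begin{gather*}
\lng\varphi\otimes\varphi',\Omega\rng=|G_r|^{-1}\sum_{h\in G_r}\varphi(h)\varphi'(\mu h^*),\\
\Omega(g_1,g_2)=\sum_{y\in G_r:\ g_1^tyg_2=\mu y}\omega(\det w_0y)^{-1}.
\end{gather*}
\end{lemma}
\begin{proof}
Both $h\mapsto t_\rho(h^*)$ and $\overline{t_\rho}$ are $\omega^{-1}$-twisted traces on the dual
of $\chi^\rho$, so they are proportional. The map $*$ preserves $U$ and takes
$\psi_\lambda$ to $\overline{\psi_{\tilde\lambda}}$, where $\tilde\lambda$ is $\lambda$ reversed.
Since $\Gamma_{\tilde\lambda}=\Gamma_\lambda$, summing against $\psi_{\lambda(\rho)}$ over $U$ shows
that the two functions are equal. The first formula now follows by orthonormality.
The right-hand side of the second formula has these same inner products, because
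the matrices $y$ form the single $G_r\times G_r$-orbit of $w_0$.
\end{proof}

\begin{proposition}\label{gaussprop}
For each of the three families,
\begin{equation}\label{gauss}
\Delta\Theta=\Omega\cdot(\Theta\otimes\Theta).
\end{equation}
\end{proposition}
\begin{proof}
Let $\varphi\in\CalC_a$ and $\varphi'\in\CalC_b$, and let $W$ be the $a$-dimensional subspace
stabilized by $P$. By adjointness, $\lng\varphi\varphi',\Theta\rng$ is the sum, over
representatives $J$ of the $P$-orbits of forms, of $w(J)$ times the average of
$\varphi\otimes\varphi'$ over $P\cap K_\mu(J)$. (An empty average is $0$.) Put
$W_0=W\cap W^\perp$.

By Witt's theorem, the orbit of $J$ is determined by the class of $J$ and the
isometry class of $W+W^\perp$ together with its subspaces $W$ and $W^\perp$. Moreover,
any isometries of $W$ and $W^\perp$ which agree on $W_0$ extend to an element of
$P\cap K(J)$. Note that the action on $W^\perp$ determines, by duality, the action on
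$\Fq^{a+b}/W$.

Suppose first that $q$ is even and the quadratic form $J$ is nonzero on $W_0$. Let
$b_J$ be its polar form. Choose $v\in W_0$ such that $J(v)$ has absolute trace $1$,
and let $J'=J+b_J(v,\cdot)^2$. Then $J'$ has the same polar form as $J$, and the same
restriction to $W+W^\perp$. Its Arf invariant differs by $J(v)$, so it has the
opposite type. The two stabilizers have the same image in $G_a\times G_b$, and the
weights are opposite. Thus all such orbits cancel in pairs.

The remaining orbits are classified by $r=\dim W_0$ and the classes of the forms
$J_1,J_2$ induced on $W/W_0$ and $W^\perp/W_0$. We may take the representative
\[\begin{pmatrix}0&0&0&w_0\\0&J_1&0&0\\0&0&J_2&0\\ \pm w_0&0&0&0\end{pmatrix},\]
of weight $w(J_1)w(J_2)$. The image of $P\cap K_\mu(J)$ in $G_a\times G_b$ consists of
all pairs
\[\begin{pmatrix}h&*\\0&h_1\end{pmatrix},\quad
\begin{pmatrix}h_2&*\\0&\mu h^*\end{pmatrix}
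\qquad(h\in G_r,\ h_i\in K_\mu(J_i)),\]
and the fibres have equal size. So the average in question is that of
$\Delta\varphi(h,h_1)\,\Delta\varphi'(h_2,\mu h^*)$. Sum over $r,J_1,J_2$. By \eqref{period},
Lemma \ref{cauchylemma} and cocommutativity, the result is
$\lng\varphi\otimes\varphi',\Omega\cdot(\Theta\otimes\Theta)\rng$.
\end{proof}

If two solutions of \eqref{gauss} with constant term $1$ are distinct, the lowest
homogeneous component of their difference is primitive. By Lemma
\ref{primlemma}, \emph{a solution is therefore determined by its images under the
$\ev_f$}. It is also determined by its inner products with the $e_k(\theta)$, since
the primitive elements are spanned by the $p_k(\theta)$, and $\lng p_k,e_k\rng\neq0$.

Two solutions are given by Littlewood's identities \cite[I.5, Example 5]{mac}:
\begin{equation}\label{littlewood}
\begin{split}
\Sigma&:=\prod_\theta\prod_{r\leq s}(1-z_\theta x_rx_s)^{-1}
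=\sum_\rho\overline{S(\rho^\omega,\mu)}\,t_\rho,\\
\Sigma'&:=\prod_\theta\prod_{r<s}(1-z_\theta x_rx_s)^{-1}
=\sum_\rho\overline{S((\rho^\omega)',\mu)}\,t_\rho.
\end{split}
\end{equation}
The first is orthogonal to every $e_k(\theta)$ with $k\geq1$. So is $\Tsp$, by
\eqref{period}. Indeed, $\chi^\rho$ has a nonzero $Sp_n(\Fq)$-fixed vector only if all
$\rho_\xi$ are even \cite{bks,inglissaxl}, and this fails for generic $\rho$. Hence
$\Tsp=\Sigma$, which by \eqref{period} is Theorem \ref{spthm}.

\section{Values at Indecomposable Elements}
In this section we assume that $\omega(-1)=1$. For odd $q$, the character $\kappa^d$ is
$1$ or $\eta$. We write $\Tsum$ for the function $\Theta$ of the symmetric family in
the first case, which forces $d$ to be odd, and $\Tdif$ in the second. For even $q$,
we take $\mu=1$ and write $\Tdif$ for the function $\Theta$ of the quadratic family.
Let $\Omega^\circ=\Sigma\Sigma'$, which is the image of $\Omega$ under multiplication.

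We will need the following known fact (see \cite{inglis,fst}).

\begin{lemma}\label{refinelemma}
Let $q$ be even, and let $g$ preserve a nondegenerate alternating form $b$ on $V$.
The number of $g$-invariant quadratic forms with polar form $b$ is $|V^g|$.
\end{lemma}
\begin{proof}
The quadratic forms with polar form $b$ are the $J_0+\ell^2$ for $\ell\in V^*$. We have
$J_0\circ g+J_0=\ell_1^2$ for some $\ell_1\in V^*$, which vanishes on $V^g$. So the
equation $\ell\circ g+\ell=\ell_1$ is soluble, and it has $|V^g|$ solutions.
\end{proof}

Let $f$ have degree $e$. Call $f$ \emph{self-dual} if $a\mapsto\mu/a$ permutes its roots,
and \emph{special} if $f\mid x^2-\mu$. For self-dual $f$, put $Q=q^e$ if $f$ is special,
and $Q=q^{e/2}$ if not. Counts of invariant forms like the following go back to
Wall \cite{wall}; we must also keep track of the weights.

\begin{proposition}\label{valueprop}
If $f$ is not self-dual, $\ev_f$ takes each of $\Omega^\circ,\Tsp,\Tdif,\Tsum$ to $1$.
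Otherwise their images are as follows, where $\gamma$ is a sign depending on $f$,
equal to $1$ if $d$ is odd. The last row applies to odd $q$ only.
\[\renewcommand{\arraystretch}{1.4}\begin{array}{c|c|c|}
&f\text{ not special},\ Y=\gamma Q^{d-1}X&f\text{ special},\ Y=Q^{(d-1)/2}X\\ \hline
\Omega^\circ&(1-Y^2)/(1-Q^2Y^2)&(1-Y^2)/(1-QY^2)\\
\Tsp&(1-Y)/(1-QY)&(1-Y^2)/(1-QY^2)\\
\Tdif&(1+Y)/(1+QY)&1\\
\Tsum&(1-Y)/(1-QY)&(1-Y)(1+QY)/(1-QY^2)\\ \hline
\end{array}\]
\end{proposition}
\begin{proof}
Let $k\geq1$, $j=dk$, $R=\Fq[x]/(f^j)$ and $E=\Fq[x]/(f)$. Call a bilinear form $b$ on
$R$ \emph{invariant} if $b(xv,xv')=\mu b(v,v')$. A nondegenerate invariant form can
exist only if $f$ is self-dual, which we now assume. Then $R$ has an involution with
$\bar x=\mu/x$, and the invariant forms are $b(v,v')=\ell(v\bar v')$ for $\ell\in R^*$.

\emph{Bilinear forms.} Write $\ell=\ell_0(y\,\cdot)$ with $y\in R$, where $\ell_0$ is the
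coefficient of $x^{ej-1}$. The Gram matrix of $\ell_0(vv')$ is antitriangular with unit
antidiagonal, and the involution has determinant $\pm1$. Hence
$\det b=\pm N(y\bmod f)^j$. So there are $|R^\times|$ nondegenerate invariant forms,
and all satisfy $\omega(\det b)=1$. By Lemma \ref{cauchylemma}, the coefficient of
$X^{2k}$ in $\ev_f(\Omega^\circ)$ is $|R^\times|=(1-q^{-e})q^{ej}$. This gives the first row.

\emph{Alternating forms.} The form $b$ is alternating if and only if $\ell$ vanishes on
$R_0=\Fq[s]$, where $s=x+\bar x$. If $q$ is odd, it is symmetric if and only if $\ell$
vanishes on $tR_0$, where $t=x-\bar x$. If moreover $f$ is special, then $R=E[t]/(t^j)$
and $R_0=E[t^2]$, and $b$ is nondegenerate exactly when $\ell(Et^{j-1})\neq0$. So for
special $f$ and odd $j$ there are no nondegenerate alternating forms. This is also
true for even $q$, since $\dim R$ is then odd.

In all other cases, put $h=ej/2$. Then $f^j=x^hf_0(s)^{j_0}$ with $f_0$ irreducible and
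$q^{\deg f_0}=Q$, where $j_0=j/2$ if $f$ is special and $j_0=j$ if not. Thus
$R_0\cong\Fq[s]/(f_0^{j_0})$, and $R$ is free over $R_0$ with basis $1,x$. The
nondegenerate alternating forms are $\ell_1(y\det_{R_0}(v,v'))$ for $y\in R_0^\times$, where
$\ell_1$ is the coefficient of $s^{h-1}$. There are $(1-Q^{-1})Q^{j_0}$ of them.

In the basis $1,x,s,sx,\dots,s^{h-1}x$, such a form has Pfaffian
$\pm N(y\bmod f_0)^{j_0}$. This basis is triangular with respect to
$1,x,x^{-1},x^2,\dots,x^h$, with determinant $\mu^{h(h-1)/2}$. Multiplication by
$x^{h-1}$ has determinant a $d$-th power. So the weight is
\[\omega(\mu)^{-h(h-1)/2}\,\omega(N(y\bmod f_0))^{j_0}.\]
There are three cases.
\begin{itemize}
\item If $f$ is not special, the weight is $\gamma^k$, where $\gamma=1$ for odd $d$ and
$\gamma=\eta(\mu)^{e/2}$ for even $d$.
\item If $f$ is special and $k$ is even, the weight is $1$ for odd $d$ and
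$\eta(\mu)^{ek/2}$ for even $d$. The latter is also $1$, since $\mu$ is a square or $e=2$.
\item If $f$ is special and $k$ is odd, then $d$ is even. The weight is a constant times
$\eta(N(y\bmod f_0))$, and the sum over $y$ vanishes.
\end{itemize}
This gives the second row.

\emph{Symmetric forms, $q$ odd.} If $f$ is not special, $t$ is a unit, and
$b\mapsto b'=b(t\,\cdot,\cdot)$ is a bijection from symmetric to alternating forms. We have
\[\omega(\Pf b')=\kappa(\det b')=\kappa(\det b)\,\kappa^d(N(t\bmod f))^k.\]
If $\kappa^d=1$, the two weights agree. Suppose that $\kappa^d=\eta$. The residue of $t^2$ is a
non-square in $\F_Q$, and $t\bar t=-t^2$, so $\eta(N(t\bmod f))=-\eta(-1)^{e/2}$. Also
$\zeta^{ej}=\eta(-1)^{ek/2}$. Hence $w(b)=(-1)^kw(b')$.

If $f$ is special, nondegenerate symmetric forms exist only for odd $j$, and then there
are $(1-Q^{-1})Q^{(j+1)/2}$ of them. If $\kappa^d=1$, then $\kappa$ is a power of $\omega$,
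so all weights are $1$. If $\kappa^d=\eta$, multiplying $y$ by a non-square of $E$ negates
the weight, so the sum is $0$. This gives the last two rows for odd $q$.

\emph{Quadratic forms, $q$ even.} If $f$ is not special, each alternating form has a
unique invariant quadratic refinement $J$, by Lemma \ref{refinelemma}. On the isotropic
ideal $I=(f^{\lceil j/2\rceil})$, $J$ is the square of an invariant linear form, hence
zero. So $J$ has the same type as the form induced on $I^\perp/I$, which is $0$ for even
$j$ and $E$ for odd $j$. The $Q-1$ invariant forms on $E$ are
$v\mapsto\operatorname{Tr}_{\F_Q/\Fq}(yv\bar v)$ for $y\in\F_Q^\times$. Each has
$1+(Q/q-1)(Q+1)$ zeros, so is of type $-1$. Thus $\epsilon(J)=(-1)^j=(-1)^k$, as required.

It remains to take $f=x-1$ and $j$ even. Here $\omega(\Pf J)=1$, and by Lemma
\ref{refinelemma} there are $(q-1)q^{j/2}$ nondegenerate invariant quadratic forms. We
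show, by induction on all even $j\geq2$, that their types sum to $0$. For $j=2$ they are
$\alpha(v_1^2+v_1v_2)+\beta v_2^2$ with $\alpha\neq0$, of Arf invariant $\beta/\alpha$, and the
claim is clear.

For $j\geq4$, let $u=f^{j-2}$ and $v=f^{j-1}=xu+u$. Then $v^\perp=(f)$ contains $u$, so
$J(v)=b_J(v,u)=0$. Hence $J$ induces a form of the same type on
$(f)/(f^{j-1})\cong\Fq[x]/(f^{j-2})$. Two forms $J$ with the same image differ by an
invariant form vanishing on the hyperplane $(f)$. Such a form is a multiple of the square
of the equation of that hyperplane. So the fibres have at most $q$ elements, and by our
count they all have exactly $q$. The induction follows.
\end{proof}

For $\theta\in L^{\sigma^m}$, put $B_\theta=(-1)^{m-j}p_j(\theta)\in\CalC_{dm}$, where
$j=m/m_\theta$. For $a\in\F_{q^m}^\times$, put
\[\pi_{m,a}=(q^m-1)^{-1}\sum_{\theta\in L^{\sigma^m}}\lng a,\theta\rng_m^{-1}B_\theta.\]
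Then $B_\theta=\sum_a\lng a,\theta\rng_m\pi_{m,a}$ and $\pi_{m,a^q}=\pi_{m,a}$. The $\pi_{m,a}$
are primitive, and they generate $\CalC$.

\begin{proposition}\label{piprop}
Let $d$ be odd, let $f$ have degree $e$, and put $Y=q^{(d-1)e/2}X$. If $f(a)\neq0$, then
$\ev_f(\pi_{m,a})=0$. If $f(a)=0$ and $e\leq2$, then $\ev_f(\pi_{m,a})=Y^{m/e}$.
\end{proposition}
\begin{proof}
If $d=1$, then $B_\theta$ is the Deligne--Lusztig character of the torus $\F_{q^m}^\times$.
Its value at $g_{f,m/e}$ is $\sum_{f(a)=0}\lng a,\theta\rng_m$, by the character formula,
and the result follows. So assume that $d>1$, whence $q>2$. From
$\Gamma=\prod_\theta\sum_ke_k(\theta)$ we get
\begin{equation}\label{loggamma}
\log\Gamma=\sum_{m\geq1}\frac{(-1)^{m-1}}{m}(q^m-1)\,\pi_{m,1}.
\end{equation}
Functions supported on unipotent elements form a subalgebra, so $\pi_{m,1}$ is such a
function.

\emph{The support of $\pi_{m,a}$.} We use three facts about Lusztig induction in a
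connected reductive group over $\Fq$.
\begin{itemize}
\item The Mackey formula holds, since $q>2$ \cite{bm}.
\item Lusztig induction preserves rational series. These series are obtained, by
restricting and taking constituents, from those of the larger group in a regular
embedding \cite[\S11]{bonnafe}.
\item The character formula \cite[Proposition 12.2]{dm} holds. In particular,
$R_\bfL^\bfG\varphi$ vanishes at $g$ unless the semisimple part of $g$ is conjugate to that
of some element in the support of $\varphi$.
\end{itemize}
Let $n=dm$, and consider the connected reductive group
\[\bfG=\{(g,z)\in GL_n\times GL_1\mid\det g=z^d\},\]
which is regularly embedded in $GL_n\times GL_1$. Its rational points project onto
$\ker(\omega\circ\det)$. By \eqref{support}, pulling back embeds $\CalC_n$ in the class
functions on $\bfG(\Fq)$. Let $\bfL$ be the preimage in $\bfG$ of the Levi subgroup of
$GL_n$ whose group of rational points is $GL_d(\F_{q^m})$. The map $R=R_\bfL^\bfG$ commutes
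with conjugation by $GL_d(\F_{q^m})$, and with translation by the central elements $(1,z)$.
So it takes $\omega$-twisted class functions on $GL_d(\F_{q^m})$ into $\CalC_n$.

By \eqref{support}, the twisted class functions on $GL_d(\F_{q^m})$ have a basis
$\{\phi_a\mid a\in\F_{q^m}^\times\}$. Here $\phi_a$ is supported on the class of $au$, with $u$ a
fixed regular unipotent element, and $\phi_a(au)=1$. A proper rational Levi subgroup of
this group has a factor $GL_i$ with $i<d$, and so has a central element on which
$\omega\circ\det$ is nontrivial. It therefore carries no nonzero twisted class function, and
all proper Lusztig restrictions of $\phi_a$ vanish. Since $\bfL$ lies in no proper split
Levi subgroup, the Mackey formula shows that $R\phi_a$ is primitive.

For $\theta\in L^{\sigma^m}$, let $\varphi_\theta=\sum_a\lng a,\theta\rng_m\phi_a$. Consider the
irreducible character of $GL_d(\F_{q^m})$ whose parameter has the partition $(1)$ at each
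point of $n_\omega^{-1}(\theta)$. It has central character $\theta$, so its twisted character
is a nonzero multiple of $\varphi_\theta$. The corresponding semisimple parameter for $G_n$ is
the multiset $\bigcup_{i<m}n_\omega^{-1}(\sigma^i\theta)$, which is stable under $\omega$. Two
irreducible characters of $G_n$ with a common constituent on $\bfG(\Fq)$ differ by a power
of $\omega$. So preservation of series gives $R\varphi_\theta\in\Lambda(\theta)$. Being primitive,
$R\varphi_\theta=c_\theta B_\theta$ for some scalar $c_\theta$.

Now $\lng B_\theta,\pi_{m,1}\rng=m/(q^m-1)$. On the other hand,
$\lng R\varphi_\theta,\pi_{m,1}\rng=\lng R\phi_1,\pi_{m,1}\rng$, by comparing supports. Hence
$c_\theta=c$ is independent of $\theta$, and $R\phi_a=c\,\pi_{m,a}$. If $a$ generates
$\F_{q^m}$ over $\Fq$, its centralizer is $\bfL$, and the character formula gives
$R\phi_a(au)=1$. So $c\neq0$, and the first assertion follows.

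\emph{The case $e=1$.} A regular unipotent element lies in only one Borel subgroup.
Taking it in Jordan form and summing over the diagonal torus, we find
\[\Gamma(g_{x-1,k})=(q-1)\prod_{i=1}^{dk-1}\ \sum_{y\in\Fq^\times}\omega(y)^i\psi(y)
=(q-1)(-1)^{k-1}q^{k(d-1)/2}.\]
Here we have paired the Gauss sums of $\omega^i$ and $\omega^{-i}$, whose product is $q$
when $d\nmid i$. Thus $\ev_{x-1}(\Gamma)=(1+qY)/(1+Y)$, and \eqref{loggamma} gives
$\ev_{x-1}(\pi_{m,1})=Y^m$. For $a\in\Fq^\times$, central characters show that
$\pi_{m,a}(ag)=\pi_{m,1}(g)$. The matrices $g_{x-a,m}$ and $ag_{x-1,m}$ are conjugate by a
matrix of determinant $a^{n(n-1)/2}$, which is a $d$-th power. This settles the case $e=1$.

\emph{The case $e=2$.} Let $\ev'_f$ be the evaluation map for $\omega=1$, regarded as a
homomorphism on $\CalC=\Lambda$, with $X$ replaced by $Y$. We show by induction on $m$ that
$\ev_f$ and $\ev'_f$ agree on all $\pi_{m,b}$. Both vanish unless $f(b)=0$, so we may assume
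that $m$ is even, and need only consider a root $a$ of $f$.

Take $\mu=a^{1+q^{m/2}}$, which lies in $\Fq^\times$. For this $\mu$ the polynomial $f$ is
self-dual. By Proposition \ref{valueprop}, applied to $\omega$ and to the trivial character,
$\ev_f$ and $\ev'_f$ agree on $\Tsp=\Sigma$. Now
\[\log\Sigma=\sum_{\theta\in\sigL}\sum_{i\geq1}\frac{z_\theta^i}{2i}
\bigl(p_i(\theta)^2+p_{2i}(\theta)\bigr).\]
By induction, the two homomorphisms agree on the terms $p_i(\theta)^2$ in $\CalC_{dm}$. So they
agree on the sum of the remaining terms of that degree, which is
\[\frac1m\sum_{\theta\in L^{\sigma^{m/2}}}\lng\mu,\theta\rng_{m/2}^{-1}B_\theta
=\frac{q^{m/2}-1}{m}\sum_{b:\ b^{1+q^{m/2}}=\mu}\pi_{m,b}.\]
Only $b=a$ and $b=a^q$ contribute to either evaluation. Hence
$\ev_f(\pi_{m,a})=\ev'_f(\pi_{m,a})=Y^{m/2}$.
\end{proof}

\section{Proof of Theorem \ref{othm}}
If $\omega(-1)=-1$, conjugation by a reflection preserves $K_\mu$ and negates $t_\rho$. So the
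sum is $0$, in agreement with \eqref{Teven}. Assume from now on that $\omega(-1)=1$. For even
$q$ we may also assume that $\mu=1$, because $K_\mu=\sqrt\mu\,K$ and both sides of the theorem
scale by $\Pi(\rho)(\sqrt\mu)$.

Proposition \ref{valueprop} shows that $\ev_f(\Tsp)\,\ev_f(\Tdif)=\ev_f(\Omega^\circ)$ for all
$f$. Since $\Tsp=\Sigma$ and $\Omega^\circ=\Sigma\Sigma'$, we get $\ev_f(\Tdif)=\ev_f(\Sigma')$. Both
$\Tdif$ and $\Sigma'$ satisfy \eqref{gauss}, so they are equal. That is,
\begin{equation}\label{difeqn}
\lng t_\rho,\Tdif\rng=S((\rho^\omega)',\mu).
\end{equation}

For even $q$, let $\Tsum(g)$ be the sum of $\omega(\Pf J)^{-1}$ over the nondegenerate quadratic
forms $J$ fixed by $g$. We will show that, for odd $d$ and all $q$,
\begin{equation}\label{sumeqn}
\lng t_\rho,\Tsum\rng=M(\rho^\omega,\mu).
\end{equation}
For a partition $\lambda$, define
\[F_\lambda(u,v)=\sum_\nu u^{\ell(\nu)_1}v^{|\lambda|-|\nu|}
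=\prod_{i\text{ odd}}\Bigl(\sum_{j=0}^{m_i(\lambda)}u^{m_i(\lambda)-j}v^j\Bigr)
\prod_{i\text{ even}}\Bigl(\sum_{j=0}^{m_i(\lambda)}(uv)^j\Bigr).\]
The first sum is over the $\nu$ such that $\lambda/\nu$ is a vertical strip. The product arises
by shortening $j$ of the rows of length $i$, for each $i$. Any $\nu$ is obtained from a unique
even partition by adding a vertical strip, which has size $\ell(\nu)_1$. So Pieri's rule gives
\begin{equation}\label{pieri}
\prod_{r\leq s}(1-x_rx_s)^{-1}\prod_r(1+ux_r)(1+vx_r)=\sum_\lambda F_\lambda(u,v)\,s_\lambda.
\end{equation}

Suppose first that $q$ is \textbf{odd}. Choose a root $a_f$ of each special polynomial $f$, and
put
\[\Psi=\exp\Bigl(\sum_{f\text{ special}}\ \sum_{k\geq1}\frac{(-1)^{k-1}}{k}
(q^{k\deg f}-1)\,\pi_{k\deg f,\,a_f}\Bigr).\]
Then $\Delta\Psi=\Psi\otimes\Psi$, so $\Sigma\Psi$ satisfies \eqref{gauss}. By Proposition
\ref{piprop}, $\ev_f(\Psi)$ is $(1+QY)/(1+Y)$ for special $f$, and $1$ for all other $f$.
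Comparison with Proposition \ref{valueprop} shows that $\Tsum=\Sigma\Psi$.

We now compute the factor $\Psi_\theta$ of $\Psi$ in $\Lambda(\theta)$. If $\mu=a^2$ with $a\in\Fq$,
the special polynomials are $x\pm a$, and the definition of $\pi_{m,\pm a}$ gives
\[\Psi_\theta=\prod_r(1+y^{-1}x_r)(1+\delta_\theta y^{-1}x_r),\qquad y=\lng a,\theta\rng_{m_\theta}.\]
If $\mu$ is a non-square, the only special polynomial is $x^2-\mu$, with roots $a$ and $a^q=-a$.
Let $m=jm_\theta$ be even. The sum of $\lng a,\cdot\rng_m^{-1}$ over the orbit of $\theta$ is
$m_\theta\lng a,\theta\rng_m^{-1}$ if $\delta_\theta^j=1$, and $0$ otherwise. So
\[\log\Psi_\theta=\sum_{\substack{j:\ 2\mid jm_\theta\\ \delta_\theta^j=1}}
\frac{2(-1)^{j-1+jm_\theta/2}}{j}\,\lng a,\theta\rng_{jm_\theta}^{-1}\,p_j(\theta).\]
When $m_\theta$ is odd, $\lng a,\theta\rng_{2m_\theta}=\lng-\mu,\theta\rng_{m_\theta}=\delta_\theta\mu_\theta$.
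Combining the square and non-square cases, we obtain
\[\Psi_\theta=\begin{cases}
\prod_r(1-z_\theta x_r^2),&\delta_\theta=-1,\\
\prod_r(1+y_\theta^{-1}x_r)^2,&\delta_\theta=1,\ \sqrt\mu\in\F_{q^{m_\theta}},\\
\prod_r(1+z_\theta x_r^2),&\text{otherwise.}
\end{cases}\]
Rescale the variables by a square root of $z_\theta$, namely by $y_\theta^{-1}$ in the second case.
Then apply \eqref{pieri} with $(u,v)=(1,-1)$, $(1,1)$ and $(\sqrt{-1},-\sqrt{-1})$ respectively.
The three values of $F_\lambda$ are
\[[\lambda'\text{ even}],\qquad\prod_i(m_i(\lambda)+1),\qquad
(-1)^{\ell(\lambda)_1/2}\prod_i[2\mid m_{2i-1}(\lambda)]\,(m_{2i}(\lambda)+1).\]
So the coefficient of $s_\lambda(\theta)$ in the $\theta$-factor of $\Sigma\Psi$ is
$\overline{M_\theta(\lambda)}$. This proves \eqref{sumeqn} for odd $q$.

Now suppose that $q$ is \textbf{even}. Let $\tau(g)$ be the number of vectors fixed by $g$. By
Lemma \ref{refinelemma}, $\Tsum$ is the pointwise product $\tau\cdot\Tsp$. We claim that
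\begin{equation}\label{taueqn}
\tau\cdot\varphi=\sum_{k\geq0}(\Gamma_k^\perp\varphi)\,\Gamma_k\qquad(\varphi\in\CalC),
\end{equation}
where $\Gamma_k^\perp$ is the adjoint of multiplication by $\Gamma_k$.

To see this, let $\varphi=t_\rho$ be afforded by $V$. Let $P_n\subset G_n$ be the subgroup of
matrices with last row $(0,\dots,0,1)$. For $1\leq k\leq n$, let $Q_k$ be the group of matrices
$\left(\begin{smallmatrix}g&*\\0&u\end{smallmatrix}\right)$ with $g\in G_{n-k}$ and $u$
unitriangular. Let $V_k\subset V$ be the subspace on which those with $g=1$ act by
$\psi_{(k)}(u)$. By the theory of derivatives \cite[\S13]{zel}, the natural map
$\bigoplus_k\Ind_{Q_k}^{P_n}V_k\to V$ is an isomorphism of $P_n$-modules. The operator $A_\omega$
preserves each $V_k$, and its twisted trace there, as a function on $G_{n-k}$, is
$\Gamma_k^\perp\varphi$. Induce up to $G_n$. As the permutation character of $G_n$ on $G_n/P_n$ is
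$\tau-1$, we obtain \eqref{taueqn}.

Apply \eqref{taueqn} to $\Tsp=\Sigma$, using Proposition \ref{hopfprop}; only multiples of $d$
contribute to the sum. Any partition $\nu$ is obtained from a unique even partition by removing a
vertical strip, and this strip has size $\ell(\nu)_1$. So $\Gamma_{dk}^\perp\Sigma$ is the sum of all
$\prod_\theta s_{\nu_\theta}(\theta)$ such that $\sum_\theta m_\theta\ell(\nu_\theta)_1=k$. By Pieri's
rule, the coefficient of $t_\rho$ in $\Tsum$ is therefore the constant term of
\[\prod_{\theta\in\sigL}F_{\rho^\omega_\theta}(u^{m_\theta},u^{-m_\theta}).\]
This constant term is $M(\rho^\omega,1)$, so \eqref{sumeqn} holds for even $q$ too.

It remains to separate the two equivalence classes of quadratic forms. Let $J_1,J_2$ represent
them, and let $T(J_i)$ denote the corresponding averages in Theorem \ref{othm}.

If $d$ is odd, put $\kappa=\omega^{(d+1)/2}$. For even $q$, note that
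$\kappa(\det J)=\omega(\Pf J)$. For odd $q$, the functions $\Tsum$ and $\Tdif$ come from $\kappa$ and
$\kappa\eta$ respectively, and $\epsilon(J)=\eta((-1)^{n/2}\det J)$ when $n$ is even. So, for even $n$,
\eqref{period}, \eqref{sumeqn} and \eqref{difeqn} give
\[\sum_i\kappa(\det J_i)T(J_i)=M(\rho^\omega,\mu),\qquad
\sum_i\epsilon(J_i)\kappa(\det J_i)T(J_i)=S((\rho^\omega)',\mu).\]
For odd $n$ the first equation is unchanged. The second holds with $\eta(\det J_i)$ in place of
$\epsilon(J_i)$, and its right-hand side is $0$. Solving, we obtain \eqref{Todd}.

If $d$ is even, both square roots $\kappa$ and $\kappa\eta$ of $\omega$ have $d$-th power $\eta$, so
\eqref{difeqn} applies to both. Hence
\[\sum_i\kappa((-1)^{n/2}\det J_i)T(J_i)
=\sum_i\epsilon(J_i)\kappa((-1)^{n/2}\det J_i)T(J_i)=S((\rho^\omega)',\mu).\]
It follows that $T(J_i)=0$ for the form of type $-1$, and that the value for the form of type
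$+1$ is given by \eqref{Teven}. This completes the proof of Theorem \ref{othm}, and with it that
of Theorem \ref{mainthm}.

\end{document}
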